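\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{dummy}{Theorem}
\def\Z{\mathbb Z}
\newcommand{\nbf}[1]{\medskip\noindent \textbf{#1}}

\begin{document}
\title[Slice knots via twists along arbitrary annuli]
{Slice knots via twists\\ along arbitrary annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abe and Tange proved that twisting a ribbon knot along the Hopf band of an annulus presentation yields slice knots, because the associated homotopy 4-balls are standard. We extend their theorem to annuli of any knot type and any twisting number, under a condition on the slice disk and a parity condition. We also prove that a knot is doubly slice whenever it shares its 0-surgery with a doubly slice knot, and slice whenever it shares its 0-surgery with a knot bounding a ribbon disk with metabelian group. Hence every annulus twist of such a knot is slice.
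\end{abstract}
\maketitle

\section{Introduction}
Let $K$ be a knot obtained by joining the two boundary components of an annulus $A\subset S^3$ with a band. Osoinach \cite{Os} observed that twisting along $A$ gives knots $K_n$ $(n\in\Z)$ with the same $0$-surgery as $K$. A slice disk for $K$ then determines a homotopy $4$-ball $W(K_n)$ in which $K_n$ bounds a disk \cite{AJOT}.

\nbf{Question.} Is $W(K_n)$ the standard $4$-ball? Is $K_n$ slice?
\medskip

Abe and Tange \cite[Theorem 3.1]{AT} answered both parts affirmatively when $K$ is ribbon and $A$ is a Hopf band. For a Hopf band the $0$-traces of $K$ and $K_n$ are diffeomorphic \cite{AJOT}, so it is also known that $K_n$ is slice whenever $K$ is. For other annuli the traces can differ \cite{N2}, and Manolescu and Piccirillo \cite{MP} proposed annulus twists as a source of exotic $4$-spheres. Nakamura \cite{N1, N2} showed that their family, which comes from the knot $8_{20}$, is standard. Park \cite{P} treated unknotted annuli under the assumption that a certain annulus in $B^4$ is smoothly standard.

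Let $J$ be the core of $A$ and $k$ the number of full twists in $A$. We first prove the following.

\renewcommand{\thedummy}{\ref{thm:ball}}
\begin{dummy}
Let $K$ be a knot with an annulus presentation $(A,b)$, and $D$ any slice disk for $K$. Suppose that $n(k+1)$ is even and that one of the following holds.
\begin{enumerate}
\item $J$ is slice and $|k|\le 1$.
\item Some meridian of $J$ in $S^3\setminus(A\cup b)$ bounds a disk in $B^4\setminus D$.
\end{enumerate}
Then $W(K_n)\approx B^4$, and so $K_n$ is slice.
\end{dummy}

The theorem of Abe and Tange is case (1) with $J$ unknotted, $k=\pm1$ and $D$ ribbon. Case (2) puts no restriction on $J$ or $k$. Removing the parity condition would prove that every Gluck twist of $S^4$ is standard (Remark \ref{rmk:gluck}). In case (1) the point is the diffeomorphism type of $W(K_n)$: the sliceness of $K_n$ is clear for $k=0$, and for $k=\pm1$ it can also be deduced from the trace embeddings in \cite[Section 3]{N1}.

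Our second result needs no annulus at all. The \textit{group} of a disk in $B^4$ is the fundamental group of its exterior. The disk is \textit{handle-ribbon} if its exterior can be built from handles of index at most $2$. Ribbon disks are handle-ribbon.

\renewcommand{\thedummy}{\ref{thm:zero}}
\begin{dummy}
Let $K$ and $K'$ be knots with diffeomorphic $0$-surgeries.
\begin{enumerate}
\item If $K$ is doubly slice, then so is $K'$.
\item If $K$ bounds a handle-ribbon disk in $B^4$ with metabelian group, then $K'$ bounds a handle-ribbon disk in $B^4$ with the same group.
\end{enumerate}
\end{dummy}

These statements concern smooth disks in the standard $4$-ball, and nothing is assumed about the traces. They apply, for instance, when $K$ is the sum of a knot and its reversed mirror image \cite{Z}, or when $K$ bounds a ribbon disk with group $\Z$. Thus the strategy of \cite{MP}, to find a non-slice knot with the $0$-surgery of a slice knot $K$, cannot succeed for such $K$. For annulus twists we obtain the following, where $\alpha\subset S^3\setminus K$ is a circle in $A$ close to one component of $\partial A$.

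\renewcommand{\thedummy}{\ref{thm:slice}}
\begin{dummy}
Let $K$ be a knot with an annulus presentation along an arbitrary annulus.
\begin{enumerate}
\item If $K$ is doubly slice, then every $K_n$ is doubly slice.
\item Let $D$ be a slice disk for $K$ whose group is metabelian, or in whose group $\alpha$ is trivial. Then $K_n$ is slice whenever $n(k+1)$ is even. If $D$ is ribbon, then every $K_n$ is slice.
\end{enumerate}
\end{dummy}

The proofs run as follows. For Theorem \ref{thm:ball} we use Nakamura's description \cite{N2} of an annulus twist as a torus surgery. We then construct a compressing disk for the torus and apply Gompf's fishtail argument \cite{G}, which Abe and Tange used for $8_{20}$. For Theorem \ref{thm:zero} we do not identify the homotopy ball. We embed it in $S^4$, using the fact that homotopic circles in a $4$-manifold are isotopic. Doubling arguments of this kind go back to Mazur \cite{M} and Andrews and Curtis \cite{AC}, and were applied to Gluck twists by Gabai, Naylor and Schwartz \cite{GNS}.

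We do not settle the Question for an arbitrary annulus together with an arbitrary ribbon disk, and we do not show that the knots $K_n$ are ribbon.

Section 2 contains the definitions. In Section 3 we prove Theorem \ref{thm:ball}. In Section 4 we give a sufficient condition for sliceness and deduce Theorems \ref{thm:zero} and \ref{thm:slice}. In Section 5 we give examples for every annulus. In Section 6 we state the two remaining questions.

\nbf{Notations.} Manifolds and embeddings are smooth, and $\approx$ means diffeomorphic. We write $\nu(\cdot)$ for a tubular neighborhood, $M_K$ for the $0$-surgery on $K$, and $E(D)$ for the exterior of a slice disk $D$, so that $\partial E(D)=M_K$. A knot is a \textit{cross-section} of a $2$-knot $S\subset S^4$ if it is the transverse intersection of $S$ with an equatorial $S^3$. It is \textit{doubly slice} if $S$ can be chosen to bound a $3$-ball.

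\section{Preliminary}

In this section we define annulus twists and the associated homotopy $4$-balls, and we locate the meridian of $K_n$ in $M_K$.

\nbf{Annulus twist.}
Let $C$ be an oriented annulus in an oriented $3$-manifold $Z$, with $\partial C=\eta_1\cup\eta_2$. Let $m_i$ be the meridian of $\eta_i$ which crosses $C$ positively. Put $a_i=C\cap\partial\nu(\eta_i)$, and orient both $a_i$ parallel in $C$ to $\eta_1$. Let $Z_n$ be the result of Dehn surgery on $\eta_1\cup\eta_2$ with slopes $m_i+na_i$.

Park's \textit{annulus modification} \cite{P} is the $4$-dimensional counterpart. Let $B$ be a properly embedded annulus in a $4$-manifold $X$, with a trivialization $\nu(B)=S^1\times D^2\times I$. Let $m$ and $a$ be the meridian and longitude of $S^1\times D^2$. We obtain $X_n(B)$ by replacing each $S^1\times D^2\times\{t\}$ with a solid torus whose meridian is $m+na$.

\begin{lem}[cf.~\cite{Os, P}]\label{lem:twist}
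There is a diffeomorphism $\varphi_n^C\colon Z\to Z_n$ which is the identity away from $C$. Suppose that $Z=\partial X$, that $B$ is obtained by pushing the interior of $C$ into $X$, and that $\nu(B)$ is trivialized so that $a=a_1$. Then $\varphi_n^C$ extends to a diffeomorphism $X\to X_n(B)$.
\end{lem}

\begin{proof}
In the exterior of $\partial C$, the annulus has a product neighborhood $S^1\times I\times[0,1]$. On it put
\[ (\theta,x,t)\longmapsto(\theta+2\pi n\rho(t),x,t), \]
where $\rho$ increases from $0$ to $1$ and is constant near the ends. This is a diffeomorphism of the exterior which sends $m_i$ to $m_i+na_i$, so it extends over the fillings.

The annuli $B$ and $C$ cobound a solid torus $S^1\times d$, where $d$ is a half-disk. The same formula, now with $x\in d$, defines a diffeomorphism of the exterior of $B$. On $S^1\times\partial D^2\times I$ it is the product of $\mathrm{id}_I$ and a map sending $m$ to $m+na$. Hence it too extends over the fillings.
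\end{proof}

\nbf{Annulus presentation.}
Let $A\subset S^3$ be any embedded annulus, with core $J$. Its \textit{twisting number} $k$ is the linking number of $J$ with a parallel copy in $A$. Let $b$ be an embedded band joining the two components of $\partial A$. We require that $b$ meets $\operatorname{int}A$ only in ribbon singularities and that the immersed surface $A\cup b$ is orientable. We call $(A,b)$ an \textit{annulus presentation} of the knot $K=\partial(A\cup b)$. The presentations in \cite{AT} are those in which $J$ is unknotted and $k=\pm1$.

Let $A'\subset\operatorname{int}A$ be a slightly smaller annulus containing the ribbon singularities, and form $S^3_n$ using $A'$. The knot $K_n$ is $K$ regarded in $S^3_n$, which we identify with $S^3$ by $\varphi_n^{A'}$.

The surface $\overline{A\setminus A'}\cup b$ is an embedded pair of pants. It induces the $0$-framing on $K$, because the two points in which $K$ pierces $A$ at a ribbon singularity have opposite signs. So it caps off to an annulus $P\subset M_K$. We orient $P$ so that $\partial P=\partial A'$. The annuli $P$ and $A'$ define the same surgery slopes, and we get Osoinach's diffeomorphism
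\[ f_n=\varphi_n^P\colon M_K\longrightarrow (M_K)_n=M_{K_n}. \]
The last equality holds because $(M_K)_n$ is a surgery on $K_n$ with $H_1\cong\Z$.

\nbf{Homotopy 4-balls.}
Let $D$ be a slice disk for a knot $K$, and $f\colon M_K\to M_{K'}$ an orientation-preserving diffeomorphism. Let $\mu\subset M_K$ be the $0$-framed meridian of $K$, and $\mu'\subset M_K$ the preimage of the $0$-framed meridian of $K'$. Attaching a $2$-handle to $E(D)$ along $\mu$ recovers $B^4$, and the cocore is $D$. Let $W(D,f)$ be obtained by attaching it along $\mu'$ instead. The boundary of $W(D,f)$ is $S^3$, and the cocore is bounded by $K'$. Since $\mu'$ normally generates $\pi_1(M_K)$, and hence $\pi_1(E(D))$, this is a homotopy $4$-ball. As in \cite{AJOT, AT}, we put
\[ W(K_n)=W(D,f_n). \]

We may isotope $\mu'$ into $S^3\setminus K$. We call $f$ \textit{even} if the framing of $\mu'$ is then an even integer (compare \cite{MP}). Equivalently, the spin structure on $M_K$ which agrees with that of $S^3$ on the knot exterior extends over the $2$-handle attached along $\mu'$. In particular the choice of isotopy does not matter.

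\begin{lem}\label{lem:meridian}
Let $\alpha\subset A\setminus A'$ be a circle parallel to $\eta_1$. For $f=f_n$, the curve $\mu'$ lies in $S^3\setminus K$, represents $\mu\alpha^n$, and has framing $n(nk+1)$. In particular, $f_n$ is even if and only if $n(k+1)$ is even.
\end{lem}

\begin{proof}
Let $F$ be the boundary of a thin tubular neighborhood of the component of $\partial A$ next to $\eta_1$, and take $\nu(K)$ thinner still. We may assume that $\alpha=F\cap A$ and that $\mu$ is a meridian circle of $F$ which misses the band. Then $\mu$ is framed by $F$. It meets $P$ once, negatively, at a point of $\alpha$.

Choose the product structure on $P$ so that $\alpha$ is one of its circles. Then $f_n^{-1}$ acts on a neighborhood of $\mu\cup\alpha$ in $F$ as a power of the Dehn twist along $\alpha$. So $\mu'$ is the curve $\mu+n\alpha$ on $F$, framed by $F$. If $\lambda$ is the preferred longitude of $F$, then $\alpha=\lambda+k\mu$ and $\mu'=n\lambda+(nk+1)\mu$. The framing of this curve by $F$ is $n(nk+1)$.
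\end{proof}

\section{Log transformation and standard 4-balls}

In this section we prove the following theorem by compressing a torus in $S^4$. A \textit{meridian} of $J$ is the boundary of any disk in $S^3$ which meets $J$ transversely in one point.

\begin{thm}\label{thm:ball}
Let $K$ be a knot with an annulus presentation $(A,b)$, and $D$ any slice disk for $K$. Suppose that $n(k+1)$ is even and that one of the following holds.
\begin{enumerate}
\item $J$ is slice and $|k|\le 1$.
\item Some meridian of $J$ in $S^3\setminus(A\cup b)$ bounds a disk in $B^4\setminus D$.
\end{enumerate}
Then $W(K_n)\approx B^4$, and so $K_n$ is slice.
\end{thm}

\nbf{Log transformation.}
Let $T$ be a torus with trivial normal bundle in an oriented $4$-manifold $X$. Write $\partial\nu(T)=S^1_a\times S^1_\beta\times S^1_m$, where $m$ is the meridian. Let $X_n(T)$ be obtained by regluing $\nu(T)$ so that its meridian goes to $m+na$. The case $e=\pm1$ of the next lemma is due to Gompf \cite{G}, and the case $e=0$ reflects the familiar fact that the Gluck rotation has order two. We prove both together.

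\begin{lem}\label{lem:disk}
Suppose that $a$ bounds an embedded disk in the exterior of $T$ whose framing differs by $e$ from the product framing of $a$ in $\partial\nu(T)$. If $e=\pm1$, or if $e=0$ and $n$ is even, then $X_n(T)\approx X$.
\end{lem}

\begin{proof}
A neighborhood of the disk is a $2$-handle attached along $S^1_a\times\delta$, for a disk $\delta\subset S^1_\beta\times S^1_m$. Choose $g\colon S^1_\beta\times S^1_m\to S^1$ of degree $0$ on $\beta$ and degree $1$ on $m$, with $g=0$ near $\delta$. Put $\psi(\theta,x)=(\theta+g(x),x)$. Since $\psi^n$ sends $m$ to $m+na$, it suffices to extend $\psi^n$ over the exterior of $T$.

The map $\psi$ extends as a product over a collar of $\partial\nu(T)$, and as the identity over the $2$-handle. Let $N$ be the outer boundary of their union. It remains to show that $\psi^n|_N$ is isotopic to the identity.

The manifold $N$ is obtained by surgery on $a$ with slope $a\pm e\,\partial\delta$. So the circle action along $a$ extends over $N$. It is free if $e=\pm1$, and it fixes the core of the surgery solid torus if $e=0$. Extend $g$ by $0$ to the orbit space. Then $\psi|_N$ rotates each orbit by the value of $g$, and a homotopy of $g$ gives an isotopy of $\psi|_N$.

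Suppose that $e=\pm1$. Then $N$ is a circle bundle over a torus with Euler number $\pm1$. Choose a connection of constant curvature, and lift the translation flow in the $\beta$-direction horizontally. After one full turn, each fiber has been rotated by the holonomy of the $\beta$-circle through it. This holonomy has degree $0$ on $\beta$ and degree $\pm1$ on $m$, so it is homotopic to $\pm g$. Hence $\psi|_N$ is isotopic to the identity.

Suppose that $e=0$. Then the orbit space is a punctured torus, whose boundary is the fixed circle. Homotope $g$ so that it vanishes outside a neighborhood of a properly embedded arc and winds once across this neighborhood. The preimage of the neighborhood is $S^2\times I$, on which $\psi$ is now given by a full loop of rotations of $S^2$. Since $\pi_1(SO(3))=\Z/2$, the map $\psi^2|_N$ is isotopic to the identity.
\end{proof}

Now let $C\subset S^3$ be an oriented annulus, and $B\subset B^4$ any properly embedded oriented annulus with $\partial B=\partial C$. Trivialize $\nu(B)$ so that $a$ is null-homologous in $B^4\setminus B$. Each $a_i$ has linking number $0$ with $\partial C$, so $a$ agrees with $a_1$ and $a_2$ at the two ends. Thus $\partial B^4_n(B)=S^3_n$.

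\begin{lem}\label{lem:modification}
Let $C$ have core $J$ and twisting number $k$, and let $n(k+1)$ be even. Suppose that $J$ is slice and $|k|\le1$, or that some meridian $c\subset S^3\setminus C$ of $J$ bounds a disk in $B^4\setminus B$. Then $B^4_n(B)\approx B^4$.
\end{lem}

\begin{proof}
Write $S^4=B^4\cup B^4_+$, and use polar coordinates on the unit ball $B^4_+$. Push $C$ into $B^4_+$ to get
\[ C_+=(\partial C\times[\tfrac23,1])\cup(C\times\{\tfrac23\}), \]
with corners rounded. Then $T=B\cup C_+$ is a torus, and
\[ S^4_n(T)=B^4_n(B)\cup (B^4_+)_n(C_+). \]
The second piece is a standard ball by Lemma \ref{lem:twist}. The exterior of a standard ball in $S^4$ is a standard ball \cite{Pa}. So it suffices to show that $S^4_n(T)\approx S^4$.

We look for a disk $\Delta$ bounded by $J\times\{\frac23\}$, with interior disjoint from $T$, which begins with the collar $J\times[\frac13,\frac23]$. Such a disk meets $\partial\nu(T)$ in the null-homologous push-off of the core, which is $a$. Along its boundary, the normal bundle of $\Delta$ is that of $J$ in $S^3$. Under this identification the product framing of $a$ is the framing $k$ given by $C$. Let $R_0\subset B^4_+$ be the ball of radius $\frac13$.

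If $J$ is slice, complete the collar with a slice disk in $R_0$. This disk induces the $0$-framing on $J$, so $|e|=|k|\le 1$.

In the second case, let $\Delta_c\subset B^4\setminus B$ be a disk bounded by $c$. Then $(c\times[\frac13,1])\cup\Delta_c$ is a disk in the $4$-ball $S^4\setminus\operatorname{int}R_0$ which misses $T$ and the collar. Let $R$ be the union of $R_0$ and a thin neighborhood of this disk. Thus $R\approx S^2\times D^2$ is $R_0$ with a $2$-handle attached along a $0$-framed meridian of $J$. By sliding over this handle we can change any crossing of $J$, and change its framing by any even number. (This is the light bulb trick; see \cite[Section 5.1]{GS}.) Hence the framed knot $(J,k)$ is isotopic in $\partial R$ to an unknot in $\partial R_0$ with framing $k_0\in\{0,1\}$, where $k_0\equiv k\pmod 2$. Extend the isotopy over $R$, and use it to pull back a standard disk in $R_0$ bounded by the unknot. Together with the collar, this gives $\Delta$ with $|e|=k_0$.

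In both cases $e=\pm1$ if $k$ is odd. If $k$ is even, then $e=0$ and $n$ is even. So Lemma \ref{lem:disk} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ball}]
Push the interior of $P\subset\partial E(D)$ slightly into $E(D)$. This gives a properly embedded annulus $B\subset B^4$ with $\partial B=\partial A'$. We have
\[ B^4_n(B)=E(D)_n(B)\cup\nu(D), \]
where $\nu(D)$ is a $2$-handle attached along the $0$-framed meridian of $K_n$. By Lemma \ref{lem:twist}, $f_n$ extends to a diffeomorphism $E(D)\to E(D)_n(B)$. Therefore $W(K_n)\approx B^4_n(B)$.

In case (2), the given disk is properly embedded in $E(D)$ and its boundary misses $P$. So it misses $B$ if $B$ is close enough to $P$. In both cases we conclude by Lemma \ref{lem:modification} with $C=A'$.
\end{proof}

\begin{rmk}
Lemma \ref{lem:modification} applies to any annulus $B$ in the complement of a slice disk. When $C$ is a Hopf band, it removes the assumption in \cite[Theorem 3.1]{P} that $B$ is standard.
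\end{rmk}

\begin{rmk}\label{rmk:gluck}
Let $k$ be even and $n$ odd. Choose $b$ so that $A\cup b$ is the plumbing of $A$ with a small untwisted unknotted annulus. Then $K$ and $K_n$ are unknots. Let $D$ be the connected sum of the standard disk with any $2$-knot $S$. Condition (2) holds, and $E(D)$ is the exterior of $S$. By Lemma \ref{lem:meridian}, $f_n$ exchanges the spin structures of $S^1\times S^2$. By the classification of diffeomorphisms of $S^1\times S^2$ \cite{Gl}, capping off $W(K_n)$ gives the Gluck twist along $S$. So Theorem \ref{thm:ball} without its parity condition would imply that all Gluck twists of $S^4$ are standard.
\end{rmk}

\section{A sufficient condition to be slice}

In this section we give a condition under which a knot with the $0$-surgery of a slice knot is slice (Lemma \ref{lem:slice}). We then verify it in the cases stated in the introduction.

We call a $2$-knot $S$ \textit{reflexive} if the pair obtained from $(S^4,S)$ by the Gluck twist is diffeomorphic to $(S^4,S)$.

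\begin{lem}\label{lem:slice}
Let $K$ be a cross-section of a $2$-knot $S=D_1\cup D_2$, and $f\colon M_K\to M_{K'}$ an orientation-preserving diffeomorphism. Suppose that
\begin{itemize}
\item $\mu'$ is conjugate to $\mu^{\pm1}$ in $\pi_1(S^4\setminus S)$, and
\item $f$ is even or $S$ is reflexive.
\end{itemize}
Put $W_i=W(D_i,f)$, oriented by $E(D_i)\subset S^4$. Then $W_1\natural W_2\approx B^4$, and $K'$ is a cross-section of a $2$-knot $S'$ with $(S^4,S')\approx(S^4,S)$. In particular, $K'$ is slice.
\end{lem}

\begin{proof}
Consider the closed $4$-manifold
\[ Y=E(D_1)\cup_{M_K}E(D_2). \]
A framed knot $\gamma\subset M_K$ becomes a framed circle in $Y$ when we add the normal direction of $M_K$. Let $Y_\gamma$ be the result of replacing $\nu(\gamma)=S^1\times B^3$ with $D^2\times S^2$, and put $S_\gamma=\{0\}\times S^2$.

The hypersurface $M_K$ cuts $S^2=\partial B^3$ into two hemispheres. Accordingly $D^2\times S^2$ is the union of two $2$-handles, one attached to each $E(D_i)$ along $\gamma$, and $S_\gamma$ is the union of their cocores. Hence
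\[ (Y_\mu,S_\mu)=(S^4,S),\qquad Y_{\mu'}=W_1\cup_{S^3}W_2, \]
and $S_{\mu'}$ meets this $S^3$ in $K'$.

\nbf{Claim 1.} $(Y_{\mu'},S_{\mu'})\approx(S^4,S)$.
\medskip

By van Kampen's theorem, $\pi_1(Y)$ and $\pi_1(S^4\setminus S)$ are both the push-out of the groups $\pi_1(E(D_i))$ over $\pi_1(S^3\setminus K)$. So $\mu$ and $\mu'$, suitably oriented, are freely homotopic in $Y$. Since $Y$ has dimension $4$, they are ambiently isotopic. The isotopy carries the framing of $\mu'$ to one of the two framings of $\mu$. Surgery with the given framing of $\mu$ yields $(S^4,S)$, and surgery with the other one yields its Gluck twist. This proves the claim when $S$ is reflexive.

Suppose that $f$ is even. The spin structures which $E(D_1)$ and $E(D_2)$ inherit from $S^4$ agree on the exterior of $K$, and hence on $M_K$. So they define a spin structure on $Y$. For any circle in $Y$, this structure extends over the trace of the surgery for exactly one of the two framings. It does so for the given framing of $\mu$, and also for that of $\mu'$ because $f$ is even. Hence the isotopy matches these framings, and the claim follows.

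\nbf{Claim 2.} The splitting $W_1\cup W_2$ can be replaced with a splitting into standard balls, without changing the $2$-knot or its cross-section.
\medskip

Let $\Sigma_i=W_i\cup B^4$. By Claim 1, $\Sigma_1\#\Sigma_2\approx S^4$. Form the interior connected sums
\[ V_1=W_1\#\Sigma_2,\qquad V_2=W_2\#\Sigma_1 \]
away from $S_{\mu'}$. Each of $V_1$, $V_2$ and $W_1\natural W_2$ is the exterior of a standard ball in $\Sigma_1\#\Sigma_2$, and so is diffeomorphic to $B^4$ \cite{Pa}.

The complement of $S_{\mu'}$ is connected, so we can move both summing balls into a single ball in this complement. Thus $(V_1\cup V_2,S_{\mu'})$ is obtained from $(Y_{\mu'},S_{\mu'})$ by a connected sum with $\Sigma_1\#\Sigma_2\approx S^4$, which does not change the pair. Finally, every diffeomorphism of $S^3$ extends over $B^4$ \cite{C}, so $V_1\cap V_2$ is an equator. It meets $S_{\mu'}$ in $K'$.
\end{proof}

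The next two lemmas supply the two hypotheses.

\begin{lem}\label{lem:metabelian}
If the image $H$ of $\pi_1(S^3\setminus K)$ in $\pi_1(S^4\setminus S)$ is metabelian, then $\mu'$ is conjugate to $\mu^{\pm1}$ in $H$ for every $f$.
\end{lem}

\begin{proof}
The commutator subgroup $H'$ is abelian, and $H/H'\cong\Z$ is generated by $\mu$. Hence
\[ L=\{g\mu g^{-1}\mu^{-1}\mid g\in H'\} \]
is a normal subgroup of $H$. In $H/L$ the element $\mu$ commutes with the image of $H'$. So $H/L$ is abelian, and $L=H'$. Since $\mu'$ generates $H_1(M_K)$, we can orient it so that $\mu'\mu^{-1}\in H'=L$. Then $\mu'=g\mu g^{-1}$ for some $g$.
\end{proof}

The following is well known for ribbon disks.

\begin{lem}\label{lem:reflexive}
The double of a handle-ribbon disk $D$ is reflexive.
\end{lem}

\begin{proof}
For the double of $D$ we have $Y=\partial(E(D)\times I)$. The $5$-manifold $E(D)\times I$ is obtained from a $1$-handlebody $Q$ by attaching $2$-handles along framed circles $r_1,\dots,r_p\subset\partial Q$. By general position, $\mu$ also lies in $\partial Q$. Let $w\colon\pi_1(Q)\to H_1(E(D);\Z/2)=\Z/2$ be the natural map. Then $w(r_j)=0$ and $w(\mu)=1$.

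Define a diffeomorphism $\tau$ of $Q$ by applying an essential loop in $SO(4)$ along each $1$-handle $I\times B^4$ on which $w$ is non-zero. It acts trivially on $\pi_1(\partial Q)$, and it changes each spin structure by $w$. Homotopic links in the $4$-manifold $\partial Q$ are isotopic. So, after an isotopy, $\tau$ fixes the circles $r_j$ and $\mu$, preserves the framings of the $r_j$, and changes the framing of $\mu$.

Thus the two ways of attaching a $2$-handle to $E(D)\times I$ along $\mu$ give diffeomorphic $5$-manifolds, and the diffeomorphism matches the belt spheres. The two boundary pairs are $(S^4,S)$ and its Gluck twist.
\end{proof}

Now we prove the main results of this section.

\begin{thm}\label{thm:zero}
Let $K$ and $K'$ be knots with diffeomorphic $0$-surgeries.
\begin{enumerate}
\item If $K$ is doubly slice, then so is $K'$.
\item If $K$ bounds a handle-ribbon disk in $B^4$ with metabelian group, then $K'$ bounds a handle-ribbon disk in $B^4$ with the same group.
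\end{enumerate}
\end{thm}

\begin{proof}
Both conclusions are invariant under mirroring. So we may assume that the diffeomorphism $f$ preserves orientation.

(1) The unknotted $2$-sphere has group $\Z$. It is reflexive, being the double of the standard disk. Apply Lemmas \ref{lem:metabelian} and \ref{lem:slice}.

(2) Let $S$ be the double of the given disk $D$. The map from $\pi_1(S^3\setminus K)$ to $\pi_1(S^4\setminus S)$ factors through $\pi_1(E(D))$, so its image is metabelian. By Lemmas \ref{lem:metabelian}, \ref{lem:reflexive} and \ref{lem:slice}, the manifold $W=W(D,f)$ satisfies $W\natural(-W)\approx B^4$. Form this boundary sum away from $K'$. Then the cocore disk in the first summand is a slice disk for $K'$ with exterior $E(D)\natural(-W)$. This exterior has only handles of index at most $2$, and its fundamental group is $\pi_1(E(D))$.
\end{proof}

\begin{thm}\label{thm:slice}
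Let $K$ be a knot with an annulus presentation along an arbitrary annulus.
\begin{enumerate}
\item If $K$ is doubly slice, then every $K_n$ is doubly slice.
\item Let $D$ be a slice disk for $K$ whose group is metabelian, or in whose group $\alpha$ is trivial. Then $K_n$ is slice whenever $n(k+1)$ is even. If $D$ is ribbon, then every $K_n$ is slice.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) follows from Theorem \ref{thm:zero}. For (2), apply Lemma \ref{lem:slice} to $f_n$ and the double of $D$. If the group is metabelian, the first hypothesis holds by Lemma \ref{lem:metabelian}. If $\alpha$ is trivial, it holds because $\mu'=\mu\alpha^n$. The second hypothesis holds by Lemma \ref{lem:meridian} if $n(k+1)$ is even, and by Lemma \ref{lem:reflexive} if $D$ is ribbon.
\end{proof}

\section{A construction of examples}

In this section we show that every annulus carries knots to which our theorems apply.

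Let $G\subset S^3$ be any immersed ribbon disk bounded by the unknot $U$. Let $c$ be a small circle around one of its bands, and $V$ the solid torus $S^3\setminus\operatorname{int}\nu(c)$. Then $G\subset V$. Given a knot $J$ and an integer $k$, embed $V$ in $S^3$ as a $k$-framed neighborhood of $J$, and let $K$ be the image of $U$. In other words, we tie the chosen band into $J$ with $k$ full twists. The Kinoshita--Terasaka knots \cite{KT} arise in this way, with $J$ unknotted and $G$ a symmetric ribbon disk.

\begin{lem}
The knot $K$ has an annulus presentation with core $J$ and twisting number $k$. For this presentation every $K_n$ is slice, and $W(K_n)\approx B^4$ whenever $n(k+1)$ is even.
\end{lem}

\begin{proof}
The knot $U$ passes twice, in opposite directions, through the small disk bounded by $c$. Push one of the two strands across $c$. This exhibits $U\subset V$ as a band sum of a knot $U_0$ and a small meridian $\ell$ of $c$. The knot $U_0$ is isotopic to $U$ in $S^3$, and $c$ is its meridian. So $U_0$ is a core of $V$, and $U_0\cup\ell$ is the oriented boundary of an untwisted annulus in $V$. Make the band thin and its core transverse to this annulus. Embedding $V$ gives the required presentation $(A,b)$.

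Let $D$ be obtained by pushing the image of $G$ into $B^4$. The Wirtinger presentation of its group depends only on the pattern and signs of the ribbon singularities, and these are unchanged by the embedding of $V$. So this group is that of a ribbon disk for the unknot. Such a group is a quotient of the group of the unknot, and hence is $\Z$. By Theorem \ref{thm:slice}, every $K_n$ is slice.

The disk $D$ lies in $V\times I$, inside a collar of $\partial B^4$. A meridian of $\partial V$ misses $A\cup b$. It bounds a disk disjoint from $D$, which runs straight across the collar and is capped off beyond it. Hence Theorem \ref{thm:ball}(2) applies.
\end{proof}

\section{Two questions}

The natural common extension of \cite[Theorem 3.1]{AT} and our results on ribbon disks remains open.

\begin{ques}\label{q:slice}
Let $K$ be a ribbon knot with an annulus presentation along an arbitrary annulus. Is every $K_n$ slice?
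\end{ques}

For a ribbon disk, $W(K_n)$ has no $3$-handles. If the corresponding presentation of the trivial group is Andrews--Curtis trivial, then the double of $W(K_n)$ is $S^4$ \cite{AC}, and $K_n$ is slice by the argument of Claim 2. So a negative answer would disprove the Andrews--Curtis conjecture. On the other hand, exotic $4$-spheres have recently been announced. Granting these announcements, Wang \cite{W} shows that some of them arise from a log transformation along a single topologically unknotted torus in $S^4$. One should therefore not expect the torus of Section 3 to give $S^4$ for homotopical reasons alone. None of our proofs uses these announcements.

Our slice disks are found by identifying a $4$-manifold with $B^4$, and we have no control over their local maxima. The following is open even for the Hopf bands of \cite{AT}.

\begin{ques}
Suppose that the disk $D$ in Theorem \ref{thm:ball} or Theorem \ref{thm:slice} is ribbon. Is $K_n$ a ribbon knot?
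\end{ques}

\begin{thebibliography}{AJOT}
\bibitem[AJOT]{AJOT} T. Abe, I. D. Jong, Y. Omae and M. Takeuchi, \textit{Annulus twist and diffeomorphic 4-manifolds}, Math. Proc. Cambridge Philos. Soc. \textbf{155} (2013), 219--235.
\bibitem[AT]{AT} T. Abe and M. Tange, \textit{A construction of slice knots via annulus twists}, arXiv:1305.7492.
\bibitem[AC]{AC} J. J. Andrews and M. L. Curtis, \textit{Free groups and handlebodies}, Proc. Amer. Math. Soc. \textbf{16} (1965), 192--195.
\bibitem[C]{C} J. Cerf, \textit{Sur les diff\'eomorphismes de la sph\`ere de dimension trois $(\Gamma_4=0)$}, Lecture Notes in Math. \textbf{53}, Springer, 1968.
\bibitem[GNS]{GNS} D. Gabai, P. Naylor and H. Schwartz, \textit{Doubles of Gluck twists: a five dimensional approach}, arXiv:2307.06388.
\bibitem[Gl]{Gl} H. Gluck, \textit{The embedding of two-spheres in the four-sphere}, Trans. Amer. Math. Soc. \textbf{104} (1962), 308--333.
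\bibitem[G]{G} R. E. Gompf, \textit{More Cappell--Shaneson spheres are standard}, Algebr. Geom. Topol. \textbf{10} (2010), 1665--1681.
\bibitem[GS]{GS} R. E. Gompf and A. I. Stipsicz, \textit{4-manifolds and Kirby calculus}, Grad. Stud. Math. \textbf{20}, Amer. Math. Soc., 1999.
\bibitem[KT]{KT} S. Kinoshita and H. Terasaka, \textit{On unions of knots}, Osaka Math. J. \textbf{9} (1957), 131--153.
\bibitem[MP]{MP} C. Manolescu and L. Piccirillo, \textit{From zero surgeries to candidates for exotic definite 4-manifolds}, J. Lond. Math. Soc. \textbf{108} (2023), 2001--2036.
\bibitem[M]{M} B. Mazur, \textit{A note on some contractible 4-manifolds}, Ann. of Math. \textbf{73} (1961), 221--228.
\bibitem[N1]{N1} K. Nakamura, \textit{Trace embeddings from zero surgery homeomorphisms}, arXiv:2203.14270.
\bibitem[N2]{N2} K. Nakamura, \textit{Torus surgery on knot traces}, arXiv:2503.20684.
\bibitem[Os]{Os} J. Osoinach, \textit{Manifolds obtained by surgery on an infinite number of knots in $S^3$}, Topology \textbf{45} (2006), 725--733.
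\bibitem[Pa]{Pa} R. S. Palais, \textit{Extending diffeomorphisms}, Proc. Amer. Math. Soc. \textbf{11} (1960), 274--277.
\bibitem[P]{P} J. Park, \textit{A construction of slice knots via annulus modifications}, arXiv:1512.00401.
\bibitem[W]{W} Z. Wang, \textit{Finite type invariants of exotic four spheres and string links}, arXiv:2612.44730.
\bibitem[Z]{Z} E. C. Zeeman, \textit{Twisting spun knots}, Trans. Amer. Math. Soc. \textbf{115} (1965), 471--495.
\end{thebibliography}

\end{document}
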